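# Static Feedback, Integral Action and Consensus: Short Proofs from a Maximum Principle and an Energy Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives short proofs of the consensus theorems of Andreasson, Dimarogonas, Sandberg and Johansson. For distributed proportional-integral (PI) control we differentiate the closed loop, which removes the disturbance, and apply one energy identity. The identity shows that single integrators tolerate every integral gain, and it gives both directions of the tight gain bound for double integrators. For the first-order nonlinear protocol, consensus follows from inspecting a single limit point. For the damped second-order protocol, one function gives boundedness and convergence together, and a growth hypothesis can be dropped. For the remaining second-order protocol we show that the position claim is false as printed, and we prove a corrected statement.

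## I. Introduction

### A. General motivation

Agents that react only to their neighbors can often agree on a common value. A designer needs to know which value this is, and whether agreement survives a constant disturbance. Andreasson, Dimarogonas, Sandberg and Johansson [1] answered the first question for three nonlinear protocols and the second for two PI protocols. Their sharpest result concerns double integrators with damping $\gamma$, proportional gain $b$ and integral gain $a$. With relative measurements only, agreement is guaranteed exactly when $a<b\gamma$.

The statements are simple, but several of the proofs are long. The PI analysis splits into cases according to the order of the agents, the disturbance and the available measurements. Our aim is to remove this machinery. The main results of [1] are spread over five theorems, and we treat all five.

### B. Related work

Monotonicity of the largest and smallest state is a classical tool for first-order consensus [2]–[4]. In [3], [5], [6] it is combined with nonsmooth analysis, and propagation of an extreme value along edges appears in [5]. In [7] convergence is derived from weighted sums of the sorted states. These papers cover more general networks than ours. We keep the monotonicity and the propagation, and join them by an elementary lemma on limit points. That lemma is a variant of Barbălat's lemma [8] and of the fluctuation lemma [9], and we claim no novelty for it.

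The conserved quantities that identify the nonlinear limits are those of [1]. So is the mechanical energy, which [1] notes was also used in [10]. Adding a position–velocity product to an energy is a standard device for damped systems, see e.g. [11]. We adapt it to state-dependent damping.

PI consensus for single integrators was studied in [12]. Related integral controllers are analyzed in [13] by block transformations and Lyapunov functions, and in [14] by a Lyapunov equation and Schur complements. Our identity is borrowed from acoustics: it is the known energy identity of the Moore–Gibson–Thompson equation [15]–[17]. What we add is the observation that the differentiated PI loop is such an equation, with stability number $b-a/\gamma$. We know of no earlier proof of the PI theorems along these lines.

### C. Main contributions

The table compares the proofs, using the numbering of the arXiv version of [1]. No result of [1] is used below.

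| In [1] | Here | Proof in [1] | Proof here |
|---|---|---|---|
| Thm. 1 | Thm. 1 | Lyapunov function centered at the predicted limit, Lyapunov's theorem | Maximum principle at one limit point |
| Thm. 2 | Thm. 2 (corrected) | Energy, LaSalle's principle | Same energy, Lemma 1 twice |
| Thm. 3 | Thm. 3 | Growth hypothesis, separate compactness lemma, LaSalle's principle | One function, Lemma 1 |
| Thms. 6, 7 | Thms. 4, 5 | Case distinctions, Jordan forms, minimal realizations, equilibrium shifts, Routh–Hurwitz criterion | One identity for all cases |

The saving is largest in the last two rows. Theorems 1, 3, 6 and 7 of [1] are obtained at full strength, as is the velocity claim of its Theorem 2. The position claim of that theorem fails without a further hypothesis (Remark 1).

### D. Outline

Section II recalls three applications, and Section III fixes the model. Sections IV and V contain the proofs for static feedback and for integral action. Section VI returns to the applications, and Section VII concludes.

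## II. Motivating applications

The following examples from [1] suggest the arguments.

### A. Heat exchange in buildings

Rooms exchange heat through their walls, and the total heat is conserved. A hottest room cannot get warmer, and it cools unless all its neighbors are equally hot. We will apply this observation in the limit $t\to\infty$.

### B. Satellite formations

Satellites coupled through relative positions and velocities behave like masses joined by springs and dampers. The dampers equalize the velocities. Whether the positions also agree depends on the springs at long range.

### C. Mobile robots under disturbances

Damped robots use integral action to cancel constant forces. A constant force has zero derivative, so it does not appear in the differentiated equation of motion.

## III. Problem formulation

### A. Notation

The graph is undirected and connected, with vertices $\mathcal V=\{1,\dots,n\}$, $n\ge2$, edge set $\mathcal E$ and neighbor sets $\mathcal N_i$. An *agreement vector* is a multiple of $\mathbf 1=(1,\dots,1)^T$. The Laplacian $\mathcal L$ is symmetric, satisfies $\mathcal L\mathbf 1=0$, and is positive definite on $\mathbf 1^\perp$. We write $\bar y$ for the average of the entries of $y$. A *limit point* of a curve $y(t)$ is a limit of $y(t_k)$ with $t_k\to\infty$.

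### B. System model

The agents are single integrators,
$$\dot x=d+u, \tag{1}$$
or double integrators,
$$\dot x=v,\qquad \dot v=d+u. \tag{2}$$
The disturbance $d\in\mathbb R^n$ is constant, and the initial values are $x^0$ and $v^0$. The *disagreement* is $e=x-\bar x\mathbf 1\in\mathbf 1^\perp$.

### C. Objective

For each controller we decide whether $e\to0$ and determine the common motion. The statements hold for every maximal solution, so uniqueness of solutions is not needed. In the nonlinear cases, the bounds at the start of each proof also show that solutions exist for all $t\ge0$.

## IV. Distributed control with static nonlinear feedback

In this section $d=0$, and the hypotheses are those of [1].

**Assumption 1.** Each gain $\gamma_i$ is continuous, with $0<\gamma_{\min}\le\gamma_i\le\gamma_{\max}$.

**Assumption 2.** Each interaction function $a_{ij}=a_{ji}$ is odd, globally Lipschitz, and positive on $(0,\infty)$.

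Define
$$A_i(x)=\sum_{j\in\mathcal N_i}a_{ij}(x_i-x_j),\qquad U(x)=\sum_{\{i,j\}\in\mathcal E}\int_0^{x_i-x_j}a_{ij}(s)\,ds\ \ge0 .$$
Grouping terms by edges gives
$$\nabla U=A,\qquad \mathbf 1^TA(x)=0,\qquad x^TA(x)=\sum_{\{i,j\}\in\mathcal E}(x_i-x_j)\,a_{ij}(x_i-x_j). \tag{3}$$
The last sum is positive unless $x$ is an agreement vector.

The derivative of a function vanishes at an interior maximum. The following lemma is the same fact at infinity.

**Lemma 1.** *Let $y:[0,\infty)\to\mathbb R^N$ have a bounded derivative, and let $f$ be a real function with $\dot f=g(y)$, where $g$ is continuous. Suppose that $t_k\to\infty$, $y(t_k)\to z$ and $f(t_k)\to M$, where $M=\limsup_{t\to\infty}f(t)$ is finite. Then $g(z)=0$. In particular, if $f$ has a finite limit, then $g$ vanishes at every limit point of $y$.*

*Proof.* Suppose $|g(z)|=2c>0$. Since $g$ is continuous and $\dot y$ is bounded, there is $\tau>0$ such that $|g(y(t))-g(z)|\le c$ whenever $|t-t_k|\le\tau$ and $k$ is large. Integrate forward from $t_k$ if $g(z)>0$, and backward if $g(z)<0$. This gives $f(t_k\pm\tau)\ge f(t_k)+c\tau$ with the corresponding sign. Hence $M\ge M+c\tau$, a contradiction. ∎

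### A. Consensus for single-integrator dynamics

The first protocol is
$$u_i=-\gamma_i(x_i)A_i(x). \tag{4}$$

**Theorem 1.** *Under Assumptions 1 and 2, every solution of (1), (4) converges to $x^*\mathbf 1$, where $x^*$ is the unique solution of*
$$\sum_i\int_0^{x_i^0}\frac{ds}{\gamma_i(s)}=\int_0^{x^*}\sum_i\frac{ds}{\gamma_i(s)}. \tag{5}$$

*Proof.* An agent with the largest state has $\dot x_i\le0$, so $\max_i x_i$ is nonincreasing. (For $\varepsilon>0$, a maximizer $(i,t)$ of $x_i(t)-\varepsilon t$ on $\mathcal V\times[s,T]$ has $t=s$, since otherwise $\dot x_i(t)\ge\varepsilon$. Let $\varepsilon\to0$.) Likewise $\min_i x_i$ is nondecreasing. Let $M$ and $m$ be their limits.

Thus $x$ and $\dot x$ are bounded. Take a limit point $z$ of $x$, so that $\max_i z_i=M$ and $\min_i z_i=m$. If $z_i=M$, then Lemma 1 with $y=x$ and $f=x_i$ gives
$$\sum_{j\in\mathcal N_i}a_{ij}(M-z_j)=0 .$$
All terms are nonnegative, so $z_j=M$ for every neighbor $j$. By connectedness $z=M\mathbf 1$. Hence $m=M$ and $x\to M\mathbf 1$.

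The sum $\sum_i\int_0^{x_i}ds/\gamma_i(s)$ has derivative $-\mathbf 1^TA(x)=0$, so $M$ solves (5). The right side of (5) is strictly increasing in $x^*$, which gives uniqueness. ∎

### B. Consensus for double-integrator dynamics

Let the functions $b_{ij}$ also satisfy Assumption 2, and define $B$ from them as $A$ was defined from the $a_{ij}$. The second protocol is
$$u_i=-\gamma_i(v_i)\,[A_i(x)+B_i(v)]. \tag{6}$$

**Theorem 2.** *Under Assumptions 1 and 2, every solution of (2), (6) satisfies $v\to v^*\mathbf 1$, where $v^*$ is the unique solution of*
$$\sum_i\int_0^{v_i^0}\frac{ds}{\gamma_i(s)}=\int_0^{v^*}\sum_i\frac{ds}{\gamma_i(s)}. \tag{7}$$
*Moreover, $e\to0$ if and only if $e$ is bounded. This is the case for all initial values if*
$$\int_0^\infty a_{ij}(s)\,ds=\infty\quad\text{on every edge.} \tag{8}$$

*Proof.* The energy
$$V=U(x)+\sum_i\int_0^{v_i}\frac{s\,ds}{\gamma_i(s)}\ \ge\ U(x)+\frac{|v|^2}{2\gamma_{\max}}$$
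satisfies $\dot V=-v^TB(v)\le0$. So $V$ converges, and $v$ and $U(x)$ are bounded. If $K$ is a Lipschitz constant of $a_{ij}$, then $(a_{ij}^2)'\le2Ka_{ij}$ almost everywhere on $[0,\infty)$. By integration and oddness, $a_{ij}(r)^2\le2K\int_0^ra_{ij}$ for all $r$. Hence $A(x)$ and $\dot v$ are bounded.

By Lemma 1 with $y=v$ and $f=V$, every limit point of $v$ has the form $c\mathbf 1$. By (3), the sum $\sum_i\int_0^{v_i}ds/\gamma_i(s)$ is constant. So $c$ solves (7), whose right side is strictly increasing. Thus $v\to v^*\mathbf 1$.

Suppose $e$ is bounded, and note that $A(x)=A(e)$. Lemma 1 with $y=(e,v)$ and $f=v_i$ gives $A_i(z)=0$ for every $i$ and every limit point $z$ of $e$. By (3), $z$ is an agreement vector. Its average is zero, so $z=0$ and $e\to0$. The converse is immediate. Finally, under (8) the bound on $U(x)$ bounds the difference across every edge, and hence bounds $e$. ∎

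**Remark 1.** Theorem 2 of [1] asserts $e\to0$ without (8). This is false. Take two agents with $\gamma_1=\gamma_2=1$, and the odd functions given for $s\ge0$ by
$$a_{12}(s)=\tfrac14\min(s,1)\exp(-2s),\qquad b_{12}(s)=\tfrac14\,s\min(s,1).$$
Both satisfy Assumption 2. Put $r=\log(t+3)$ and $x_1=-x_2=r/2$. Then $r>1$ and $0<\dot r<1$, so
$$a_{12}(r)+b_{12}(\dot r)=\tfrac12(t+3)^{-2}=-\ddot x_1=\ddot x_2 .$$
This is a solution of (2), (6) with $x_1-x_2\to\infty$.

### C. Consensus for double-integrator dynamics with state-dependent damping

The third protocol is
$$u_i=-\kappa_i(x_i)v_i-A_i(x). \tag{9}$$

**Theorem 3.** *Let Assumption 2 hold, and let each $\kappa_i$ be continuous with $\kappa_i\ge\kappa_0>0$. Every solution of (2), (9) satisfies $v\to0$ and $x\to x^*\mathbf 1$, where $x^*$ is the unique solution of*
$$\sum_i\Big(v_i^0+\int_0^{x_i^0}\kappa_i(s)\,ds\Big)=\int_0^{x^*}\sum_i\kappa_i(s)\,ds. \tag{10}$$

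*Proof.* By (3) and (9),
$$\frac d{dt}\big(2U+|v|^2\big)=-2\sum_i\kappa_i(x_i)v_i^2,\qquad \frac d{dt}\Big(x_iv_i+\int_0^{x_i}s\,\kappa_i(s)\,ds\Big)=v_i^2-x_iA_i(x).$$
Therefore the function
$$V=2U(x)+|v|^2+\kappa_0\sum_i\Big(x_iv_i+\int_0^{x_i}s\,\kappa_i(s)\,ds\Big)$$
satisfies $\dot V\le-\kappa_0\big(|v|^2+x^TA(x)\big)$. Each displayed integral is at least $\kappa_0x_i^2/2$, so
$$V\ge\tfrac12|v|^2+\tfrac12|v+\kappa_0x|^2 .$$
Hence $V$ converges, and $(x,v)$ and its derivative are bounded. By Lemma 1 with $f=V$, every limit point of $(x,v)$ has the form $(c\mathbf 1,0)$.

The sum $\sum_i(v_i+\int_0^{x_i}\kappa_i)$ has derivative $-\mathbf 1^TA(x)=0$. So $c$ solves (10), whose right side is strictly increasing. The limit point is therefore unique. ∎

**Remark 2.** Theorem 3 of [1] also assumes (8) and an upper bound on $\kappa_i$. Neither is needed. The case $v^0=0$ is Corollary 5 of [1].

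## V. Distributed control with integral action

Let $a,b,\gamma>0$ and $\delta\ge0$. Both PI loops of [1] have the form
$$\mu\ddot x+\gamma\dot x=d-b\mathcal Lx-a\mathcal L\int_0^tx(\tau)\,d\tau-\delta(x-x^0). \tag{11}$$
For single integrators $\mu=0$ and $\gamma=1$. For double integrators $\mu=1$. Averaging (11) gives
$$\mu\ddot{\bar x}+\gamma\dot{\bar x}+\delta(\bar x-\bar x^0)=\bar d. \tag{12}$$
Subtracting (12) from each row of (11) and differentiating gives
$$\mu\dddot e+\gamma\ddot e+(b\mathcal L+\delta I)\dot e+a\mathcal Le=0. \tag{13}$$
The disturbance, the integral and $x^0$ have all disappeared.

Since (13) has constant coefficients, the entries of $e$ and $\dot e$ are finite sums $\sum_kp_k(t)\exp(s_kt)$, with nonzero polynomials $p_k$ and distinct $s_k\in\mathbb C$. We use the following textbook fact.

**(F)** *If such a sum tends to zero, or is square integrable on $[0,\infty)$, then it decays exponentially, and so do all its derivatives.*

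Indeed, either property passes to the complex span of the forward translates of the sum. This span is finite-dimensional, hence closed under differentiation, and so it contains each $\exp(s_kt)$. Thus $\operatorname{Re}s_k<0$ for all $k$.

**Lemma 2.** *Put*
$$w=\mu\dot e+\gamma e,\qquad R=\Big(b-\frac{\mu a}{\gamma}\Big)\mathcal L+\delta I,\qquad H=|\dot w|^2+\frac a\gamma\,w^T\mathcal Lw+\mu\,\dot e^TR\dot e .$$
*Then*
$$\dot H=-2\gamma\,\dot e^TR\dot e. \tag{14}$$
*If $R$ is positive definite on $\mathbf 1^\perp$, then $e$ and $\dot e$ tend to zero exponentially.*

*Proof.* Equation (13) reads
$$\ddot w+\frac a\gamma\mathcal Lw+R\dot e=0 .$$
Its inner product with $2\dot w=2\mu\ddot e+2\gamma\dot e$ is (14).

If $R$ is positive definite on $\mathbf 1^\perp$, then $H\ge0$, and integrating (14) gives $\int_0^\infty|\dot e|^2dt<\infty$. By (F), $\dot e$, $\ddot e$ and $\dddot e$ decay exponentially. By (13) so does $\mathcal Le$, and hence so does $e\in\mathbf 1^\perp$. ∎

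### A. Consensus by integral action for single-integrator dynamics

The controller is
$$u=-b\mathcal Lx-a\mathcal L\int_0^tx(\tau)\,d\tau-\delta(x-x^0). \tag{15}$$

**Theorem 4.** *For all $a,b>0$, $\delta\ge0$, $d$ and $x^0$, the differences $x_i-x_j$ under (1), (15) tend to zero exponentially. Moreover,*
$$x_i(t)\to\bar x^0+\frac{\bar d}{\delta}\quad\text{if }\delta>0,\qquad\qquad x_i(t)-\bar d\,t\to\bar x^0\quad\text{if }\delta=0 .$$
*In particular, the agents reach their initial average when $d=0$. When $\delta=0$, every $|x_i|$ tends to infinity unless $\mathbf 1^Td=0$.*

*Proof.* Here $\mu=0$, so $R=b\mathcal L+\delta I$ is positive definite on $\mathbf 1^\perp$ for every $a$. By Lemma 2, $e\to0$ exponentially. The limits follow from (12), which reads $\dot{\bar x}=\bar d-\delta(\bar x-\bar x^0)$. ∎

### B. Consensus by integral action for double-integrator dynamics

The controller now includes velocity damping:
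$$u=-b\mathcal Lx-a\mathcal L\int_0^tx(\tau)\,d\tau-\gamma v-\delta(x-x^0). \tag{16}$$

**Theorem 5.** *Consider (2), (16) with any constant disturbance $d$.*

*(i) If $a<b\gamma$, then for all $x^0$ and $v^0$ the differences $x_i-x_j$ and $v_i-v_j$ tend to zero exponentially. Moreover,*
$$x_i(t)\to\bar x^0+\frac{\bar d}{\delta}\quad\text{if }\delta>0,\qquad\qquad x_i(t)-\frac{\bar d}{\gamma}\,t\to\bar x^0+\frac{\bar v^0}{\gamma}-\frac{\bar d}{\gamma^2}\quad\text{if }\delta=0 .$$
*In particular, when $\delta>0$ and $d=0$ the agents reach their initial average, whatever $v^0$ is. When $\delta=0$, every $|x_i|$ tends to infinity unless $\mathbf 1^Td=0$.*

*(ii) Let $\delta=0$ and $a\ge b\gamma$. If $v^0=0$ and $x^0$ is not an agreement vector, then $e\not\to0$.*

*Hence, for $\delta=0$, the agents agree from every initial condition if and only if $a<b\gamma$.*

*Proof.* Here $\mu=1$ and $R=(b-a/\gamma)\mathcal L+\delta I$.

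(i) The matrix $R$ is positive definite on $\mathbf 1^\perp$, so Lemma 2 applies. For $\delta>0$, equation (12) is a damped harmonic oscillator with rest point $\bar x^0+\bar d/\delta$. For $\delta=0$ it gives $\dot{\bar x}=\bar d/\gamma+(\bar v^0-\bar d/\gamma)\exp(-\gamma t)$, and integration gives the stated limit.

(ii) Now $R$ is negative semidefinite, so $H$ is nondecreasing by (14). Since $\dot e(0)=0$,
$$H(t)\ge H(0)\ge a\gamma\,(x^0)^T\mathcal Lx^0>0 .$$
If $e$ tended to zero, then by (F) so would $\dot e$ and $\ddot e$, and hence $H$. This is a contradiction. ∎

**Remark 3.** The identity also gives the exact bound for $\delta>0$. Let $\lambda_n$ be the largest eigenvalue of $\mathcal L$. Then $R$ is positive definite on $\mathbf 1^\perp$ exactly when
$$a<\gamma\,(b+\delta/\lambda_n),$$
so the conclusions of (i) hold in this range. Outside it, take $d=v^0=0$ and let $x^0$ be an eigenvector for $\lambda_n$. The solution stays on the line spanned by $x^0$, where $R$ is nonpositive, and the proof of (ii) applies. One can also obtain this bound by diagonalizing (13) and applying the Routh–Hurwitz criterion, in the spirit of [1]. In Theorems 4 and 5, identity (14) replaces both steps.

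## VI. Motivating applications revisited

### A. Heat exchange in buildings

With heat capacities $1/\gamma_i$, equation (5) is the heat balance that fixes the final temperature. The proof of Theorem 1 also shows that every room stays within the initial range of temperatures.

### B. Satellite formations

The simulation in [1] uses $\gamma_i(s)=1/(|s|+c)$ with $c>0$, and $a_{ij}(s)=2b_{ij}(s)=20(\exp|s|-1)\operatorname{sgn}s$. These gains have no positive lower bound, and the interactions are not globally Lipschitz. However, the proof of Theorem 2 never uses the lower bound. It uses the Lipschitz constant only to bound $A(x)$, and here that bound follows from (8). The conclusion of Theorem 2 therefore holds for this example.

### C. Mobile robots under disturbances

The robots simulated in [1] start at rest, with $\gamma=3$, $b=5$ and $\delta=0$. The integral gains $a=1$, $15$ and $20$ give $R=\frac{14}{3}\mathcal L$, $R=0$ and $R=-\frac53\mathcal L$. By (14), $H$ is respectively dissipated, conserved and produced. This matches the convergence, sustained oscillation and instability reported there.

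## VII. Conclusions

One identity for the differentiated closed loop proves both PI theorems of [1], including the tightness of $a<b\gamma$. One lemma on limit points handles the three nonlinear protocols. The proofs also show that the growth condition (8) can be dropped for the damped protocol, where [1] imposes it. For the protocol with relative velocity feedback, where [1] omits it, some such condition is required.
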